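# The Sharp Range of the Renormalized Bernstein–von Mises Theorem for Darcy's Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian regression with a non-linear forward map and a rescaled Gaussian series prior with $D\le\infty$ terms. We give conditions under which the whole posterior is close in Kullback–Leibler divergence to an explicit Gaussian measure.

For Darcy's problem, the conditions hold in every dimension $d$, for every integer prior regularity $\alpha>1+d/2$, and with no upper bound on $D$. Credible ellipsoids for linear functionals then have at least their nominal asymptotic coverage. For $d\ge2$, a renormalized Bernstein–von Mises theorem holds for all $L^2$ functionals if and only if $D=o\big(N^{\alpha d/((\alpha+2)(2\alpha+d))}\big)$.

We compute the limiting coverage beyond this threshold on the ball, and we find the optimal exponent in the diameter bound for smooth functionals.

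## 1. Introduction

Let $\mathcal X\subset\mathbb R^d$ be a bounded smooth domain. We observe $\mathcal D_N=((X_i,Y_i))_{i\le N}$ from the model
$$Y_i=\mathcal G_{\theta_0}(X_i)+\varepsilon_i,$$
where the $X_i$ are uniform on $\mathcal X$, the $\varepsilon_i$ are standard normal, and all are independent. The target is a vector $\Psi\theta_0\in\mathbb R^k$ of linear functionals.

Our main example is Darcy's problem, in which $\mathcal G_\theta=u_\theta$ solves
$$\nabla\cdot(e^\theta\nabla u)=f,\qquad u|_{\partial\mathcal X}=g. \tag{1.1}$$
Here $f$ and $g$ are smooth, and $f>0$ on $\bar{\mathcal X}$. Any known noise level can be absorbed by rescaling $f$ and $g$.

Let $(e_j,\lambda_j)$ be the Dirichlet eigenpairs of $-\Delta$. For an integer $\alpha>1+d/2$ and $D=D(N)\in\mathbb N\cup\{\infty\}$, the prior $\Pi_N$ is the law of
$$s_N^{-1/2}\sum_{j\le D}\lambda_j^{-\alpha/2}W_je_j,\qquad W_j\overset{\rm iid}\sim\mathcal N(0,1),\qquad s_N\asymp N^{\frac d{2\alpha+d}}. \tag{1.2}$$
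Write $\hat\Psi_N$ and $\hat\Sigma_N$ for the posterior mean and covariance of $\Psi\theta$. Fix $a\in(0,1)$, and choose $R_N$ so that
$$C_N=\{x\in\mathbb R^k:(x-\hat\Psi_N)^\top\hat\Sigma_N^{-1}(x-\hat\Psi_N)\le R_N\}$$
has posterior mass $1-a$.

Nickl and Paternain [18] showed that smooth functionals in Darcy's problem can have infinite efficient variance, which rules out a semi-parametric Bernstein–von Mises theorem (BvM). Rømer [19] introduced a weaker notion that still gives $C_N$ asymptotic coverage $1-a$.

**Definition 1.1.** A *renormalized BvM* holds if there are deterministic invertible matrices $A_N$ such that $A_N(\hat\Psi_N-\Psi\theta_0)$ converges in law to $\mathcal N(0,I_k)$, and the posterior law of $A_N(\Psi\theta-\hat\Psi_N)$ converges weakly to $\mathcal N(0,I_k)$ in probability.

Let $C^\infty_{0,\Delta}$ be the set of $\theta\in C^\infty(\bar{\mathcal X})$ with $\Delta^n\theta|_{\partial\mathcal X}=0$ for all $n\ge0$.

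**Theorem 1.2** ([19, Theorem 3.1]). *In Darcy's problem, let $d\le3$ and $\alpha\ge14$. Let $\theta_0\in C^\infty_{0,\Delta}$ and $\Psi=(\langle\psi_i,\cdot\rangle)_{i\le k}$, with linearly independent $\psi_i\in C^\infty_{0,\Delta}$. Suppose*
$$N^l\lesssim D\lesssim N^u,\qquad 0<l<u<\frac{d^2}{(4\alpha+2d)(\alpha+6)}.$$
*Then a renormalized BvM holds, and $\operatorname{diam}C_N=O_P(D^{3/d}/\sqrt N)$.*

We remove the restrictions on $d$ and $\alpha$, and determine what happens for all larger $D$. Put
$$D_N^*=N^{\frac{\alpha d}{(\alpha+2)(2\alpha+d)}}.$$

**Theorem 1.3.** *In Darcy's problem, let $d\ge1$, let $\alpha>1+d/2$ be an integer, and let $\theta_0\in C^\infty_{0,\Delta}$. Suppose $N^l\lesssim D\le\infty$ for some $l>0$.*

1. *The Kullback–Leibler divergence of the whole posterior from an explicit Gaussian measure tends to zero in probability.*
2. *Credible ellipsoids satisfy $\liminf_N\Pr(\Psi\theta_0\in C_N)\ge1-a$.*
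3. *A renormalized BvM holds if $D=o(D_N^*)$. For $d\ge2$, this condition is necessary for it to hold for all nonzero $\psi\in L^2$.*
4. *For smooth $\psi_i$, $\operatorname{diam}C_N=O_P(D^{3/(2d)+\eta}/\sqrt N)$ for every $\eta>0$. The exponent $3/(2d)$ cannot be lowered in general.*

For $d=2$ and $\alpha=14$, the admissible exponent of $D$ rises from $1/300$ to $7/120$. Smooth functionals also exhibit the threshold. On the disc with $\alpha=3$ and $D=\infty$, a 95% credible interval for a generic $\psi\in C_c^\infty$ has limiting coverage of about 97.2% (Theorem 3.3).

Conservative coverage under Gaussian priors was established for linear inverse problems in [10]. Baek and Papagiannouli [2] extended it to scalar functionals in non-linear problems, including Darcy's problem under strong smoothness and compatibility assumptions. They obtain exact coverage when the efficient variance is finite. We use the same prior-regularized representers. What is new here is the approximation of the whole posterior, the full range of $\alpha$, and the boundary between exact and conservative coverage. Related approximations of high-dimensional posteriors appear in [3, 13, 21].

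Liu, Chang and Hu [12] find minimax rates for Darcy functionals when $u_{\theta_0}$ has a single, nondegenerate critical point. Our diameter bound makes no assumption on the critical set.

The proof bounds a relative Fisher information and applies the logarithmic Sobolev inequality, as [5, 9] do for Laplace approximations. We control norms through many linear functionals, following [4, 16]. Rosa [20] gives a related gradient-based approach to semi-parametric BvMs. Our main step is a self-improving bound on the non-linear part of the posterior score, Lemma 5.5.

Section 2 states the general results, and Section 3 applies them. The proofs follow the discussion and are ordered by section. The main external results are collected at the end.

## 2. Main Results

### 2.1 Notation

Let $P$ be the uniform distribution on $\mathcal X$, and $\mathbb P_N$ the empirical measure of the $X_i$. The norms $\|\cdot\|_q$ and the inner product $\langle\cdot,\cdot\rangle$ refer to $P$. Write $C^1=C^1(\bar{\mathcal X})$.

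The spectral Sobolev spaces have norms $\|\gamma\|_{h^s}^2=\sum_j\lambda_j^s\langle\gamma,e_j\rangle^2$. Recall that $\lambda_j\asymp j^{2/d}$, and that $h^s\subset H^s$ for $s\ge0$, with equality for $s<1/2$. Also $h^1=H^1_0$, $h^2=H^2\cap H_0^1$ and $\bigcap_sh^s=C^\infty_{0,\Delta}$.

Since $\alpha$ is an integer, $\alpha\ge(d+3)/2$, so $h^\alpha\subset C^{1,1/4}$. By Dudley's bound and the Itô–Nisio theorem [7], the series in (1.2) converges almost surely in $C^1$. Its subseries have expected $C^1$ norm $O(s_N^{-1/2})$.

Let $E_D=\operatorname{span}\{e_j:j\le D\}$ and $E_\infty=h^\alpha$. Let $P_D$ be the corresponding projection, and put $\theta_D=P_D\theta_0$. Throughout Section 2 we assume
$$\theta_0\in h^{2\alpha},\qquad D\to\infty,\qquad \sqrt N\,\|\theta_0-\theta_D\|_{h^\alpha}\to0. \tag{2.1}$$
Let $\mathbb I_\theta$ be the derivative of $\mathcal G$, and $\mathbb I=\mathbb I_{\theta_0}$. Define
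$$\delta=\sqrt{s_N/N},\qquad K=\delta^{-1/(\alpha+2)},\qquad p=\frac{d(d+3)}{d+1},$$
$$\langle\gamma,\gamma'\rangle_N=\langle\mathbb I\gamma,\mathbb I\gamma'\rangle+\delta^2\langle\gamma,\gamma'\rangle_{h^\alpha},\qquad B_N=\{\gamma\in h^\alpha:\|\gamma\|_N\le1\}.$$
Then $K^d\asymp D_N^*$, $p\ge2$ and $1/2\le d/p<1$. The residual functional is
$$r_\theta(\varphi)=\frac1N\sum_{i\le N}(Y_i-\mathcal G_\theta(X_i))\varphi(X_i),\qquad r_0=r_{\theta_0}.$$
Implicit constants do not depend on $N$ or $D$.

### 2.2 Hypotheses

**Hypothesis 1.** The map $\mathcal G:C^1\to C(\bar{\mathcal X})$ is continuously differentiable, and $\|\mathcal G_\theta\|_\infty+\|\mathbb I_\theta\|_{\rm op}\le Ce^{C\|\theta\|_{C^1}}$. Uniformly over $\theta,\theta'$ in bounded subsets of $C^1$, with $V=\mathbb I_\theta-\mathbb I_{\theta'}$ and for each $q>2$,
$$\|\mathbb I_\theta\gamma\|_2\lesssim\|\gamma\|_{(H^1)^*},\qquad\|\mathbb I_\theta\gamma\|_\infty\lesssim\|\gamma\|_p, \tag{2.2}$$
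$$\begin{aligned}\|V\gamma\|_2&\lesssim\|\theta-\theta'\|_p\|\gamma\|_2,\\ \|V\gamma\|_\infty&\lesssim\|\theta-\theta'\|_\infty\|\gamma\|_p,\\ \|V\gamma\|_{h^1}&\lesssim\|\theta-\theta'\|_\infty\|\gamma\|_q.\end{aligned} \tag{2.3}$$

**Hypothesis 2.** Uniformly over $\gamma\in h^\alpha$ in bounded subsets of $C^1$,
$$\|\gamma\|_2^2\lesssim\|\gamma\|_{h^2}\|\mathcal G_{\theta_0+\gamma}-\mathcal G_{\theta_0}\|_2.$$

**Hypothesis 3.** With $\mathsf k(x)=\sup_{\gamma\in B_N}|\gamma(x)|$:

- (a) $\sqrt N\delta^2\sup_{\gamma\in B_N}|\langle\theta_0,\gamma\rangle_{h^\alpha}|\to0$.
- (b) $\|\mathsf k\|_p^2\lesssim N^{1/2-c}$ for some $c>0$.

**Remark 1.** Under Hypotheses 1 and 2, part (a) is automatic if $\alpha>d/2+d/\alpha$, and part (b) is automatic if $\alpha>2$.

### 2.3 A Gaussian Approximation of the Posterior

Let $\Pi_N'$ be the translate of $\Pi_N$ by $\theta_D$. Define a Gaussian measure $\nu_N$ by
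$$\frac{d\nu_N}{d\Pi'_N}(\theta)\propto\exp\Big(Nr_0\big(\mathbb I(\theta-\theta_D)\big)-\frac N2\|\mathbb I(\theta-\theta_D)\|_2^2\Big).$$
Its precision form is $N\langle\cdot,\cdot\rangle_N$, which retains the contribution of the prior.

**Theorem 2.1.** *Under (2.1) and Hypotheses 1–3,*
$$\mathrm{KL}\big(\Pi_N(\cdot\mid\mathcal D_N)\,\|\,\nu_N\big)\xrightarrow{P}0.$$

### 2.4 Validity of Credible Sets

Let $\Psi:C^1\to\mathbb R^k$ be continuous and linear, and suppose it maps $\operatorname{span}\{e_j\}$ onto $\mathbb R^k$. This covers linearly independent $\psi_i\in L^2$, and also evaluations at distinct interior points.

Define $\bar\psi_i\in E_D$ by $\langle\bar\psi_i,\gamma\rangle_N=\Psi_i\gamma$ for all $\gamma\in E_D$. Put
$$\Sigma_N=\tfrac1N\big(\langle\bar\psi_i,\bar\psi_j\rangle_N\big)_{ij},\qquad \Gamma_N=\tfrac1N\big(\langle\mathbb I\bar\psi_i,\mathbb I\bar\psi_j\rangle\big)_{ij},\qquad T_N=\Sigma_N^{-1/2}\Gamma_N\Sigma_N^{-1/2}.$$
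Then $0\preceq T_N\preceq I_k$. Let $Z\sim\mathcal N(0,I_k)$, and let $Q_a$ be the $(1-a)$-quantile of $\chi^2_k$.

**Theorem 2.2 (Credible ellipsoids).** *Under the assumptions of Theorem 2.1,*
$$\Pr(\Psi\theta_0\in C_N)=\Pr(Z^\top T_NZ\le Q_a)+o(1)\ge1-a+o(1),$$
$$\operatorname{diam}C_N=(2+o_P(1))\sqrt{Q_a\lambda_{\max}(\Sigma_N)}.$$
*The following are equivalent: a renormalized BvM holds; the coverage tends to $1-a$; and $T_N\to I_k$.*

**Corollary 2.3.** *Under the same assumptions:*

1. *If $D=o(D_N^*)$, a renormalized BvM holds, and $\Sigma_N$ is asymptotically equivalent to the Cramér–Rao matrix of the model $\theta_0+E_D$.*
2. *If $\Psi_i=\langle w_i,\mathbb I\,\cdot\rangle$ on $h^\alpha$ for some $w_i\in L^2$, the efficient semi-parametric BvM holds, with no upper bound on $D$.*

## 3. Applications

### 3.1 Setting

We take $\theta_0\in C^\infty_{0,\Delta}$ and $N^l\lesssim D\le\infty$ for some $l>0$, so (2.1) holds. Put
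$$\underline K=\min\big\{D^{1/d},\ \delta^{-1/(\alpha+1)}\big\}.$$

### 3.2 Darcy's Problem

**Theorem 3.1.** *Hypotheses 1–3 hold for (1.1), for every $d\ge1$ and every integer $\alpha>1+d/2$. If $\Psi$ is given by $\psi_i\in C^\infty(\bar{\mathcal X})$, then for every $\eta>0$,*
$$\operatorname{diam}C_N=O_P\big(\underline K^{3/2+\eta}/\sqrt N\big).$$
*In every dimension there is an example with $\psi\in C_c^\infty(\mathcal X)$ in which, for every $\eta>0$, the diameter exceeds $\underline K^{3/2-\eta}/\sqrt N$ with probability tending to one.*

The next result holds for every choice of $\mathcal X$, $f$, $g$ and $\theta_0$ in our setting.

**Theorem 3.2 (Sharpness).** *Let $\Psi=\langle\psi,\cdot\rangle$.*

1. *If $d\ge2$ and $\limsup D/D_N^*>0$, the renormalized BvM fails for all $\psi$ in a dense $G_\delta$ subset of $L^2$.*
2. *If $d\le3$ and $D=\infty$, it fails for every $\psi\in C^\infty(\bar{\mathcal X})$ that is positive in $\mathcal X$.*

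On the ball we can describe the whole transition. For $d\in\{2,3\}$, set
$$I_1(\mathsf g)=\int_0^\infty r^{d-3}\mathsf g'(r)^2\,dr,\qquad I_2(\mathsf g)=\int_0^\infty r^{2\alpha+d-1}\mathsf g(r)^2\,dr.$$
For $\kappa\in(0,\infty]$, let $\mathsf g_\kappa$ minimize $I_1+I_2$ subject to $\mathsf g(0)=1$ and $\mathsf g=0$ on $[\kappa,\infty)$. Let $\mathcal E_\kappa$ be the minimum, and put $\tau_\kappa=I_1(\mathsf g_\kappa)/\mathcal E_\kappa\in(0,1)$.

**Theorem 3.3 (Limiting coverage).** *Let $\mathcal X$ be the unit ball in dimension $d\in\{2,3\}$, with $\theta_0=0$, $f=d$ and $g=0$. Let $\psi\in C_c^\infty(\mathcal X)$. Assume either that $\psi(0)\ne0$, or that $\psi(0)=0$ and $\omega\mapsto\int_0^1\psi(t\omega)\,dt/t$ is not constant on the unit sphere.*

*If $\sqrt{\lambda_D}/K\to\kappa\in(0,\infty]$, where $\lambda_\infty=\infty$, then $N\Sigma_N\asymp K^{4-d}$ and*
$$\Pr(\Psi\theta_0\in C_N)\to\Pr(\tau_\kappa Z^2\le Q_a)>1-a.$$
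*Moreover, $\tau_\infty=(2\alpha+d)/(2\alpha+4)$.*

The assumption on $\psi$ says that condition (C) of [12] fails. The order $K^{4-d}$ agrees with the rates found there, but the coverage requires the exact constant. Theorem 1.3 follows from Section 2 and Theorems 3.1 and 3.2.

### 3.3 The Schrödinger Problem

Let $\mathcal G_\theta$ solve $-\frac12\Delta u+e^\theta u=0$ with smooth boundary data $g>0$.

**Theorem 3.4.** *Hypotheses 1–3 hold for every integer $\alpha>\max\{2,1+d/2\}$. The efficient semi-parametric BvM holds for all linearly independent $\psi_i\in H^2\cap H^1_0$.*

Earlier BvMs for this model are in [14, 16, 19].

## 4. Discussion

Passing the threshold $D_N^*$ does not make the posterior non-Gaussian. It lets the prior contribute to the posterior variance, and $I_k-T_N$ measures that contribution.

Hypotheses 1 and 2 for Darcy's problem do not use infinite smoothness of $\theta_0$. By Remark 1, the results of Section 2 therefore hold for Darcy's problem under (2.1) alone when $\alpha>\max\{2,d/2+d/\alpha\}$. This includes every admissible $\alpha$ for $2\le d\le8$.

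We do not treat rougher truths or data-driven choices of $\alpha$. For $d=1$, we prove that $D=o(D_N^*)$ is sufficient but do not claim that it is necessary.

## Proofs for Section 2.2

Put $\Lambda_q=K^{2+d/2-d/q}$ and $\Lambda=\Lambda_\infty$. We have $\delta=K^{-\alpha-2}$ and $\sqrt N\asymp K^{\alpha+2+d/2+d/\alpha}$. Since $\alpha\ge(d+3)/2$ and $d/p\ge1/2$,
$$\Lambda\Lambda_p/\sqrt N\lesssim K^{-d/\alpha},\qquad \delta K\Lambda\le K^{-1/2},\qquad\delta K^2\Lambda_p\le1. \tag{5.1}$$

**Lemma 5.1.** *For $\gamma\in h^\alpha$,*
$$\|\gamma\|_2\lesssim\|\gamma\|_{h^\alpha}^{2/(\alpha+2)}\|\mathbb I\gamma\|_2^{\alpha/(\alpha+2)}. \tag{5.2}$$
*On bounded subsets of $C^1$, the same holds with $\mathcal G_{\theta_0+\gamma}-\mathcal G_{\theta_0}$ in place of $\mathbb I\gamma$. Furthermore,*
$$\|\gamma\|_2\lesssim\lambda_D\|\mathbb I\gamma\|_2\qquad(\gamma\in E_D,\ D<\infty), \tag{5.3}$$
$$\|\gamma\|_q\lesssim\Lambda_q,\qquad\|\gamma\|_{C^1}\lesssim1/\delta\qquad(\gamma\in B_N,\ 2\le q\le\infty). \tag{5.4}$$

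*Proof.* Apply Hypothesis 2 to $t\gamma$ and let $t\to0$. This gives $\|\gamma\|_2^2\lesssim\|\gamma\|_{h^2}\|\mathbb I\gamma\|_2$, and hence (5.3). Both versions of (5.2) follow from $\|\gamma\|_{h^2}\le\|\gamma\|_2^{1-2/\alpha}\|\gamma\|_{h^\alpha}^{2/\alpha}$. On $B_N$ we thus have $\|\gamma\|_2\lesssim K^2$ and $\|\gamma\|_{h^\alpha}\le K^{\alpha+2}$. The Gagliardo–Nirenberg and Sobolev inequalities give (5.4). ∎

*Justification for Remark 1.* On $B_N$ we have $|\langle\theta_0,\gamma\rangle_{h^\alpha}|\lesssim\|\theta_0\|_{h^{2\alpha}}K^2$. Also $\mathsf k\lesssim\Lambda$. The claims follow from
$$\sqrt N\delta^2K^2\asymp K^{d/2+d/\alpha-\alpha},\qquad\Lambda^2/\sqrt N\asymp K^{-(2\alpha-d)(\alpha-2)/(2\alpha)}.\qquad∎$$

## Proofs for Section 2.3

We assume $D<\infty$ until the last step. Write
$$h=\theta-\theta_0,\qquad w=\mathcal G_\theta-\mathcal G_{\theta_0},\qquad R=w-\mathbb Ih,\qquad V=\mathbb I_\theta-\mathbb I,$$
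and $\ell_N(\theta)=-\frac12\sum_i(Y_i-\mathcal G_\theta(X_i))^2$.

**Lemma 5.2.** *There are events $\Omega_N$ with probability tending to one, constants $c_0,M$, and a deterministic sequence $\eta_N\to0$ with the following properties on $\Omega_N$. First, $\int e^{\ell_N-\ell_N(\theta_0)}d\Pi_N\ge e^{-c_0s_N}$. Second, the bounds*
$$\|\theta\|_{C^1}\le M,\qquad K^2\|h\|_p\le\eta_N \tag{5.5}$$
*fail with posterior probability $O(N^{-m})$ for every $m$.*

*Proof.* Let $J=\lceil s_N/\log^4N\rceil$. For $\zeta\in E_D$, write $\zeta_1=P_J\zeta$ and $\zeta_2=\zeta-\zeta_1$, and define
$$|\zeta|=\|\zeta_1\|_{h^\alpha}+\|\zeta_2\|_{C^1}+K^\alpha\|\zeta_2\|_2+\delta^{-1}\|\zeta_2\|_{h^{-1/4}}.$$
Up to logarithms, $J^{-\alpha/d}$ equals $\delta$. Hence $|\zeta|\lesssim\|\zeta\|_{h^\alpha}$, and $\mathbb E|\zeta|\lesssim\sqrt{J/s_N}\asymp\log^{-2}N$ for $\zeta\sim\Pi_N$.

We apply Theorem G.1 twice, with rate $\omega\delta$: to $\Pi_N$ with $\omega=1$, and to $\Pi_N'$ with $\omega=1/\log N$. The sieve is $\{\theta:|\theta-\theta_D|\le M\omega\}$. By Gaussian concentration, its complement has prior mass at most $e^{-cM^2\omega^2s_N}$ for large $M$.

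Since $H^1\subset h^{1/4}$, (2.1) and (2.2) give, on the sieve,
$$\|\mathcal G_{\theta_D+\zeta}-\mathcal G_{\theta_0+\zeta_1}\|_2\lesssim\|\zeta_2\|_{h^{-1/4}}+o(N^{-1/2})\lesssim\omega\delta. \tag{5.6}$$
Covering the $J$-dimensional part shows that the entropy at radius $C\omega\delta$ is $O(J\log N)=o(\omega^2s_N)$.

For small fixed $c>0$, consider the symmetric set $\{\|\zeta_1\|_{h^\alpha}\le1/N,\ |\zeta_2|\le c\omega\}$. By independence and Markov's inequality, it has $\Pi_N$-mass at least $e^{-CJ\log N}$. This gives the small ball condition for $\Pi_N'$. For $\Pi_N$, the Cameron–Martin formula costs at most a further factor $e^{-s_N\|\theta_0\|_{h^\alpha}^2/2}$.

The two posteriors $\mu$ and $\mu'$ therefore concentrate on subsets $A$ and $A'$ of their sieves on which $\|w\|_2\lesssim\omega\delta$. The exceptional masses are at most $e^{-\omega^2s_N}$. By (5.6) and the non-linear version of (5.2), $\|\theta-\theta_D\|_2\lesssim\omega K^{-\alpha}$ on these sets.

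Now $d\mu/d\mu'\propto\exp(-s_N\langle\theta_0,\theta-\theta_D\rangle_{h^\alpha})$, and the exponent is $O(s_NK^{-\alpha})$ on $A\cup A'$. Thus
$$\mu(A\setminus A')\le2\exp\big(Cs_NK^{-\alpha}-s_N/\log^2N\big),$$
so $\mu$ concentrates on $A'$ as well. Finally, the Gagliardo–Nirenberg inequality gives $\|h\|_p\lesssim\|h\|_2^t\|h\|_{C^1}^{1-t}$ with $t=4/(d+3)$. Since $\alpha t\ge2$, we obtain $K^2\|h\|_p\lesssim(\log N)^{-t}$ on $A'$. ∎

Let $\mathbb Q$ be the joint law of the data and a posterior draw $\theta$, restricted to $\Omega_N$. A statement holds *with overwhelming probability* (w.o.p.) if it fails on a set of $\mathbb Q$-measure $O(N^{-m})$ for every $m$.

By Bayes' formula, any event $A$ with $\theta$-sections $A_\theta$ satisfies
$$\mathbb Q(A)\le e^{c_0s_N}\int{\Pr}_\theta(A_\theta)\,d\Pi_N(\theta), \tag{5.7}$$
where $\Pr_\theta$ generates the data from $\theta$. In particular, $\mathbb Q(\|\theta\|_{C^1}>t)\le e^{(c_0-ct^2)s_N}$ for $t\ge1$. So every exponential moment of $\|\theta\|_{C^1}$ is bounded under $\mathbb Q$.

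**Lemma 5.3.** *Let $S_\theta$ be linear maps from a Euclidean space to $C(\bar{\mathcal X})$, depending measurably on $\theta$ and not on the data. Then w.o.p.*
$$\sup_{\|\gamma\|\le1}\big(|(\mathbb P_N-P)S_\theta\gamma|+|r_\theta(S_\theta\gamma)|\big)\lesssim N^{-1/2}\sup_{\|\gamma\|\le1}\|S_\theta\gamma\|_\infty+\delta\sup_{\|\gamma\|\le1}\|S_\theta\gamma\|_2.$$
*The constant and the bound on the exceptional probability do not depend on $S$.*

*Proof.* Fix $\theta$, and call the two suprema on the right $B$ and $\sigma$. Under $\Pr_\theta$, the residuals are standard normal and independent of the design. Each of the two processes on the left then has as its supremum the norm of an average of centred i.i.d. Euclidean vectors. That norm has mean at most $B/\sqrt N$.

Theorem G.2 with $t=(c_0+1)s_N$ bounds it by a multiple of $B/\sqrt N+\sigma\delta+B\delta^2\log N$, outside probability $4e^{-t}$. Since $\delta^2\log N\lesssim N^{-1/2}$, the claim follows from (5.7). ∎

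The posterior has Lebesgue density proportional to $e^{-U}$, where $U=-\ell_N+\frac{s_N}2\|\cdot\|_{h^\alpha}^2$. For $\gamma\in E_D$,
$$N^{-1}\partial_\gamma U=-r_\theta(\mathbb I_\theta\gamma)+\delta^2\langle\theta,\gamma\rangle_{h^\alpha}.$$
Since $r_\theta(\varphi)=r_0(\varphi)-\mathbb P_N(w\varphi)$, we obtain
$$N^{-1}\partial_\gamma U+r_0(\mathbb I\gamma)=\langle\theta-\theta_D,\gamma\rangle_N+\mathcal R(\gamma), \tag{5.8}$$
where
$$\begin{aligned}\mathcal R(\gamma)={}&\langle R,\mathbb I\gamma\rangle+(\mathbb P_N-P)(w\,\mathbb I\gamma)-r_\theta(V\gamma)\\&+\big[\delta^2\langle\theta_0,\gamma\rangle_{h^\alpha}+\langle\mathbb I(\theta_D-\theta_0),\mathbb I\gamma\rangle\big].\end{aligned} \tag{5.9}$$
Let $\Xi\in E_D$ represent the left side of (5.8) with respect to $\langle\cdot,\cdot\rangle_N$, and put
$$\rho=\sup_{\gamma\in E_D\cap B_N}|\mathcal R(\gamma)|=\|\Xi-(\theta-\theta_D)\|_N,\qquad\beta=\frac{\log^2N}{\sqrt N}.$$
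The global bound in Hypothesis 1 and (5.4) give
$$\rho\le N^Ce^{C\|\theta\|_{C^1}}\Big(1+\frac1N\sum_i|\varepsilon_i|\Big). \tag{5.10}$$

**Lemma 5.4.** *W.o.p., $|\Xi|\le\beta(\mathsf k+1)$ on $\mathcal X$, and $z_j:=\langle\mathbb I\Xi,e_j\rangle-r_0(e_j)$ satisfies $|z_j|\le2\beta$ whenever $\lambda_j\le K^2\log^2N$.*

*Proof.* Fix $\gamma\in E_D\cap B_N$ and $t=\pm N^{-1/2}$, so that $\|t\gamma\|_{C^1}\to0$. Put $y=\mathcal G_{\theta+t\gamma}-\mathcal G_\theta$ and $y'=y-t\mathbb I_\theta\gamma$. On (5.5), Hypothesis 1, (5.1) and (5.4) give
$$N\|y'\|_2\lesssim K^2\Lambda_p,\qquad N\|y'\|_\infty\lesssim\Lambda\Lambda_p,\qquad\sqrt N\|y\|_2\lesssim1,\qquad\sqrt N\|y\|_\infty\lesssim\Lambda_p.$$
We have the exact expansion
$$U(\theta+t\gamma)-U(\theta)-t\partial_\gamma U(\theta)=-Nr_\theta(y')+\tfrac N2\mathbb P_Ny^2+\tfrac{\delta^2}2\|\gamma\|_{h^\alpha}^2.$$
By Lemma 5.3 and (5.1), the right side is w.o.p. at most
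$$C\big(1+\Lambda\Lambda_p/\sqrt N+\delta K^2\Lambda_p\big)=O(1).$$

Translation invariance of Lebesgue measure shows that $e^{U(\theta)-U(\theta+t\gamma)}$ has posterior mean one. Markov's inequality, used for both signs of $t$, now gives $N^{-1}|\partial_\gamma U|\le\beta/2$ w.o.p.

If $\|\varphi\|_2\le1$ and $\|\varphi\|_\infty\le\sqrt N$, then
$$\mathbb Ee^{\pm\sqrt Nr_0(\varphi)}=\big(Pe^{\varphi^2/(2N)}\big)^N\le e.$$
So $|r_0(\varphi)|\le\beta/2$ w.o.p. This applies to $\mathbb I\gamma$. It also applies to the stated $e_j$, because $\|e_j\|_\infty\lesssim\lambda_j^{d/4}$.

Hence $|\langle\Xi,\gamma\rangle_N|\le\beta$ w.o.p., with exceptional probability bounded uniformly in $\gamma$. We may therefore take a union over polynomially many functionals. The functionals $\langle\mathbb I\,\cdot,e_j\rangle$ have norm at most one, which proves the second claim.

Evaluation at $x$ has norm at most $\mathsf k(x)$. By (5.4) and (5.10), $\Xi$ and $\mathsf k$ have Lipschitz constants at most $N^C$ w.o.p. A grid of polynomial size proves the first claim. ∎

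**Lemma 5.5.** *W.o.p., $\sqrt N\rho$ is bounded by a deterministic sequence tending to zero.*

*Proof.* All bounds below hold w.o.p., and all $o(1)$ factors are deterministic. Put
$$\bar\rho=\rho+\|\theta_0-\theta_D\|_N+\|R\|_2.$$
Then $\|h-\Xi\|_N\le\bar\rho$ and $\|w-\mathbb I\Xi\|_2\le\bar\rho$. By Lemma 5.4, (2.2), (5.4) and Hypothesis 3(b),
$$\|h\|_\infty+\|w\|_\infty+\|\mathbb I\Xi\|_\infty\lesssim\Lambda(\beta+\bar\rho),\qquad\|\Xi\|_p^2=o(N^{-1/2}). \tag{5.11}$$
We will show that $\bar\rho\le o(1)(N^{-1/2}+\bar\rho)$. Since $\bar\rho$ is finite, this proves the lemma.

The bracket in (5.9) and $\|\theta_0-\theta_D\|_N$ are $o(N^{-1/2})$, by (2.1) and Hypothesis 3(a).

Next, (2.3) and (5.4) give
$$\|R\|_2\lesssim\|h\|_p\|h\|_2\lesssim\|h\|_p\big(\|\Xi\|_p+K^2\bar\rho\big)\lesssim\|\Xi\|_p^2+\big(\Lambda_p\|\Xi\|_p+K^2\|h\|_p\big)\bar\rho.$$
This has the required form, by (5.5), (5.11) and $\Lambda_p\|\Xi\|_p\lesssim\Lambda_p\Lambda\beta\to0$.

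It remains to treat the two empirical terms in (5.9). Let $\mathsf H=e^{\Delta/K^2}$ be the Dirichlet heat operator. It is a contraction on $L^2$ and on $L^\infty$, and $\|(1-\mathsf H)v\|_2\le K^{-1}\|v\|_{h^1}$. The two terms sum to $\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}$, where
$$\begin{aligned}\mathrm I&=(\mathbb P_N-P)\big(w\,(\mathbb I+\mathsf HV)\gamma\big),&\mathrm{II}&=-r_\theta\big((1-\mathsf H)V\gamma\big),\\ \mathrm{III}&=\langle w-\mathbb I\Xi,\mathsf HV\gamma\rangle,&\mathrm{IV}&=\langle\mathbb I\Xi,\mathsf HV\gamma\rangle-r_0(\mathsf HV\gamma).\end{aligned}$$
Fix a small $\eta>0$. For $\gamma\in B_N$, (2.3) with $q$ close to $2$ gives
$$\|V\gamma\|_2=o(1),\qquad\|V\gamma\|_\infty\lesssim\Lambda_p\|h\|_\infty,\qquad\|V\gamma\|_{h^1}\lesssim K^{2+\eta}\|h\|_\infty.$$

*Term I.* The function $(\mathbb I+\mathsf HV)\gamma$ has $L^2$ norm $O(1)$ and supremum norm $O(\Lambda_p)$. Split $w=\mathbb I\Xi+(w-\mathbb I\Xi)$. The product in $\mathrm I$ then has $L^2$ norm $O(\Lambda(\beta+\bar\rho))$. Lemma 5.3 and (5.11) give
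$$\sup_\gamma|\mathrm I|\lesssim\big(\Lambda\Lambda_p/\sqrt N+\delta\Lambda\big)(\beta+\bar\rho).$$

*Term II.* Lemma 5.3 and (5.11) give
$$\sup_\gamma|\mathrm{II}|\lesssim\big(\Lambda\Lambda_p/\sqrt N+\delta K^{1+\eta}\Lambda\big)(\beta+\bar\rho).$$

*Term III.* By Cauchy–Schwarz, $|\mathrm{III}|\le o(1)\bar\rho$.

*Term IV.* We have $\mathrm{IV}=\sum_je^{-\lambda_j/K^2}z_j\langle V\gamma,e_j\rangle$. Since $|z_j|\le N^C\lambda_j^{d/4}$ for all $j$, the terms with $\lambda_j>K^2\log^2N$ contribute $O(1/N)$. For the other terms, use Lemma 5.4, Cauchy–Schwarz and
$$\sum_je^{-2\lambda_j/K^2}\lambda_j^{-1}\lesssim K^{(d-2)_+}\log K.$$
As $K^{2+(d/2-1)_+}\le\Lambda_p$, we obtain
$$\sup_\gamma|\mathrm{IV}|\lesssim K^{2\eta}\big(\Lambda\Lambda_p/\sqrt N\big)(\beta+\bar\rho)+1/N.$$

By (5.1), every coefficient of $\beta+\bar\rho$ above is $O(K^{-c})$ when $\eta$ is small. Since $K^{-c}\beta=o(N^{-1/2})$, the proof is complete. ∎

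*Proof of Theorem 2.1.* By (5.8), the derivative of $\log\big(d\Pi_N(\cdot\mid\mathcal D_N)/d\nu_N\big)$ is $-N\mathcal R$. Theorem G.3 gives
$$\mathrm{KL}\big(\Pi_N(\cdot\mid\mathcal D_N)\,\|\,\nu_N\big)\le\tfrac N2\,\mathbb E[\rho^2\mid\mathcal D_N].$$
By (5.10), $\int\rho^4d\mathbb Q\le N^C$. Lemma 5.5 and Cauchy–Schwarz on its exceptional set yield $N\int\rho^2d\mathbb Q\to0$. This proves the theorem for every finite sequence $D$ satisfying (2.1).

Now fix $N$ and the data, and let $D'\to\infty$. The posterior and $\nu_N$ at level $D'$ converge weakly on $C^1$ to their untruncated versions. This follows from almost sure convergence of (1.2), with uniform integrability supplied by the Gaussian tails.

The divergence is jointly lower semicontinuous under weak convergence. Hence, for $\eta>0$, Fatou's lemma gives
$$\Pr(\mathrm{KL}_\infty>\eta)\le\liminf_{D'}\Pr(\mathrm{KL}_{D'}>\eta).$$
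Whenever $D(N)=\infty$, we can thus replace it by a finite value so large that (2.1) still holds and this probability decreases by at most $1/N$. The finite case finishes the proof. ∎

## Proofs for Section 2.4

*Proof of Theorem 2.2.* For $x\in\mathbb R^k$,
$$Nx^\top\Sigma_Nx=\sup_{\gamma\in E_D\cap B_N}(x^\top\Psi\gamma)^2. \tag{5.12}$$
Restricting to a fixed $E_{D_0}$ on which $\Psi$ is onto shows that $N\Sigma_N\succeq cI_k$. By (2.1), it follows that $\Sigma_N^{-1/2}\Psi(\theta_D-\theta_0)\to0$.

Under $\nu_N$, $\Psi\theta$ has law $\mathcal N(\Psi_N,\Sigma_N)$, where $\Psi_N=\Psi\theta_D+(r_0(\mathbb I\bar\psi_i))_i$. Kullback–Leibler divergence decreases under measurable maps. By Theorem 2.1, Pinsker's inequality and Theorem G.3, the posterior law of $\Sigma_N^{-1/2}(\Psi\theta-\Psi_N)$ therefore approaches $\mathcal N(0,I_k)$ in total variation and in $W_2$. Consequently,
$$\Sigma_N^{-1/2}(\hat\Psi_N-\Psi_N)\xrightarrow P0,\qquad\Sigma_N^{-1/2}\hat\Sigma_N\Sigma_N^{-1/2}\xrightarrow PI_k,\qquad R_N\xrightarrow PQ_a.$$
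This gives the diameter.

Conditionally on the design, $\Sigma_N^{-1/2}(\Psi_N-\Psi\theta_D)$ is centred normal. Its covariance has mean $T_N$, and its entries have variance $O(\Lambda_p^2/N)\to0$. Along any subsequence with $T_N\to T$, we conclude that
$$\Sigma_N^{-1/2}(\hat\Psi_N-\Psi\theta_0)\xrightarrow d\mathcal N(0,T).$$
Since $Z^\top TZ$ has no atom at $Q_a$, the coverage tends to $\Pr(Z^\top TZ\le Q_a)$. This is at least $1-a$, with equality exactly when $T=I_k$.

If $T_N\to I_k$, Definition 1.1 holds with $A_N=\Sigma_N^{-1/2}$. Conversely, the posterior limit in that definition forces $A_N\Sigma_NA_N^\top\to I_k$. The sampling limit then forces $T_N\to I_k$. ∎

*Proof of Corollary 2.3.* By (5.3), on $E_D$ we have
$$\delta^2\|\gamma\|_{h^\alpha}^2\lesssim(\lambda_D/K^2)^{\alpha+2}\|\mathbb I\gamma\|_2^2.$$
If $D=o(D_N^*)$, then $\|\gamma\|_N=(1+o(1))\|\mathbb I\gamma\|_2$ uniformly on $E_D$. This gives $T_N\to I_k$, and (5.12) gives the equivalence with the Cramér–Rao matrix.

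For the second claim, replace $w_i$ by its projection onto the closure of $\mathbb I(h^\alpha)$. Then $\bar\psi_i$ minimizes $\|\mathbb I\gamma-w_i\|_2^2+\delta^2\|\gamma\|_{h^\alpha}^2$ over $E_D$, and the minimum tends to zero. So $N\Sigma_N$ and $N\Gamma_N$ both converge to the efficient covariance $(\langle w_i,w_j\rangle)_{ij}$. ∎

## Proofs for Section 3.2

Let $L_\theta=\nabla\cdot(e^\theta\nabla\,\cdot)$ with Dirichlet conditions, and let $b_\theta=e^\theta\nabla u_\theta$. We omit the subscript at $\theta_0$. Thus $\nabla\cdot b=f$.

### Properties of the Forward Map

**Lemma 5.6.** *Hypotheses 1 and 2 hold.*

*Proof.* We use standard elliptic estimates [6]. Uniformly on bounded subsets of $C^1$, and for $1<r<\infty$, the maps $L_\theta^{-1}:L^r\to W^{2,r}$ and $L_\theta^{-1}\nabla\cdot:L^r\to W_0^{1,r}$ are bounded. In particular, $b_\theta$ is bounded in every $W^{1,r}$. The implicit function theorem in $W^{2,r}$ gives continuous differentiability, with
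$$\mathbb I_\theta\gamma=-L_\theta^{-1}\nabla\cdot(\gamma b_\theta),\qquad\langle\mathbb I_\theta\gamma,\varphi\rangle=\langle\gamma,b_\theta\cdot\nabla L_\theta^{-1}\varphi\rangle. \tag{5.13}$$
Multiplication by $b_\theta$ is bounded on $H^1$, and $W^{1,p}\subset L^\infty$. This proves (2.2).

For the global bound, Stampacchia's estimate $\|L_\theta^{-1}\nabla\cdot F\|_\infty\lesssim e^{\|\theta\|_\infty}\|F\|_\infty$ controls $\|u_\theta\|_\infty$. Apply the $W^{2,r}$ estimate to $\Delta u_\theta=e^{-\theta}f-\nabla\theta\cdot\nabla u_\theta$, and absorb the gradient term by interpolation. This gives $\|u_\theta\|_{C^1}\le Ce^{C\|\theta\|_{C^1}}$. Stampacchia's estimate then bounds $\mathbb I_\theta$.

The identity $u_\theta-u_{\theta'}=-L_\theta^{-1}\nabla\cdot((e^\theta-e^{\theta'})\nabla u_{\theta'})$ gives $\|b_\theta-b_{\theta'}\|_r\lesssim\|\theta-\theta'\|_r$. Moreover,
$$V\gamma=-L_\theta^{-1}\nabla\cdot F,\qquad F=\gamma(b_\theta-b_{\theta'})+(e^\theta-e^{\theta'})\nabla\mathbb I_{\theta'}\gamma.$$
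Hence $\|F\|_r\lesssim\|\theta-\theta'\|_{r_1}\|\gamma\|_{r_2}$ whenever $1/r=1/r_1+1/r_2$ and $2\le r_1,r_2<\infty$.

Take $(r_1,r_2)=(p,2)$. Then $H^1\subset L^{r'}$, and duality gives the first bound in (2.3). Taking $r_1$ large and $r_2=p$ or $q$ gives the other two.

For Hypothesis 2, put $\theta=\theta_0+\gamma$ and $z=e^\gamma-1$. Then $\nabla\cdot(zb)=-L_\theta(u_\theta-u_{\theta_0})$. We test with $z$, as in the usual stability proofs [17, Chapter 2], and move both derivatives onto $z$:
$$\tfrac12\langle f,z^2\rangle=\langle z,\nabla\cdot(zb)\rangle=-\langle L_\theta z,u_\theta-u_{\theta_0}\rangle\lesssim\|\gamma\|_{h^2}\|u_\theta-u_{\theta_0}\|_2.\qquad∎$$

**Lemma 5.7.** *For $\psi\in C^\infty(\bar{\mathcal X})$, the equation $b\cdot\nabla\phi=\psi$ has a distributional solution $\phi\in\bigcap_{s<1/2}H^s(\mathcal X)$.*

*Proof.* Embed $\bar{\mathcal X}$ in a flat torus, and extend $\theta_0$, $u=u_{\theta_0}$ and $\psi$ smoothly. Let $\varphi_t$ be the flow of $b=e^{\theta_0}\nabla u$. Then $u\circ\varphi_1\ge u$, with equality only at zeros of $b$. So every $\varphi_1$-invariant probability measure is carried by fixed points. By the variational principle, $\varphi_1$ has zero topological entropy. Theorem G.4 gives
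$$\int\|D\varphi_t\|\,dx\le C_\eta e^{\eta t}\qquad\text{for all }\eta>0,\ t\ge0.$$

Since $\nabla\cdot b>0$ near $\bar{\mathcal X}$, there is a smooth $v\ge0$ vanishing on $\mathcal X$ with $\nabla\cdot b+2v\ge2c>0$. Put
$$\psi_t=\exp\Big(-\int_0^tv\circ\varphi_s\,ds\Big)\,\psi\circ\varphi_t.$$
This solves $\partial_t\psi_t=(b\cdot\nabla-v)\psi_t$. Hence $\frac d{dt}\int\psi_t^2=-\int(\nabla\cdot b+2v)\psi_t^2$, and $\|\psi_t\|_2\lesssim e^{-ct}$.

We also have $\|\psi_t\|_\infty\lesssim1$ and $\|\nabla\psi_t\|_1\le C_\eta e^{\eta t}$ for every $\eta>0$. For $2s<\vartheta<1$, it follows that
$$\|\psi_t(\cdot+z)-\psi_t\|_2^2\lesssim\min\{|z|e^{\eta t},e^{-2ct}\}\le|z|^\vartheta e^{(\vartheta\eta-2c(1-\vartheta))t}.$$
Choosing $\eta$ small shows that $\|\psi_t\|_{H^s}$ decays exponentially. The function $\phi=-\int_0^\infty\psi_t\,dt$ lies in $H^s$ and solves $(b\cdot\nabla-v)\phi=\psi$. Restrict it to $\mathcal X$. ∎

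**Lemma 5.8.** *For $\psi\in C^\infty(\bar{\mathcal X})$ and $\eta>0$, we have $\sup_{\gamma\in E_D\cap B_N}|\langle\psi,\gamma\rangle|\lesssim\underline K^{3/2+\eta}$.*

*Proof.* Let $y=\mathbb I\gamma$, so $\|y\|_2\le1$. Since $\gamma\in H_0^1$, Lemma 5.7 gives, for $s<1/2$,
$$|\langle\psi,\gamma\rangle|=|\langle\phi,Ly\rangle|\le\|\phi\|_{h^s}\|Ly\|_{h^{-2}}^{s/2}\|Ly\|_2^{1-s/2}\lesssim\|y\|_{H^2}^{1-s/2}.$$
Interpolation and elliptic regularity give $\|y\|_{H^2}\lesssim\|y\|_{H^{m+1}}^{2/(m+1)}\lesssim\|\gamma\|_{H^m}^{2/(m+1)}$.

For $m=\alpha$, this is $O(\delta^{-2/(\alpha+1)})$. For finite $D$ and any $m$, (5.3) shows that it is $O(\lambda_D^{(m+2)/(m+1)})$. Take $m$ large and $s$ close to $1/2$. ∎

### Two Cutoff Estimates

Fix a smooth function $\sigma$ on $[0,\infty)$ that vanishes near $0$, equals $1$ on $[1,\infty)$, and satisfies $\int(1-\sigma)=0$. Put $\sigma_\ell(x)=\sigma(\operatorname{dist}(x,\partial\mathcal X)/\ell)$. We write $O(K^{-\infty})$ for a term that is $O(K^{-m})$ for every $m$.

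**Lemma 5.9.**

1. *If $H$ is bounded in $C^1$ near $\partial\mathcal X$, then $\|\mathbb I((1-\sigma_\ell)H)\|_2\lesssim\ell^{3/2}$ as $\ell\to0$.*
2. *Let $0<c_1<c_2$ and $\lambda_D\ge c_2^2K^2$. Let $\chi=\chi_N\in C_c^\infty(\mathcal X)$ satisfy $\|\chi\|_{C^m}\lesssim K^{3m/4}$ for every $m$. Then*
$$\sup_{|\xi|\le c_1K}\|(1-P_D)(\chi e^{i\xi\cdot x})\|_{h^\alpha}=O(K^{-\infty}).$$

*Proof.* The function $1-\sigma$ has a compactly supported primitive that vanishes at $0$. Integration by parts in the normal direction therefore gives $|\langle(1-\sigma_\ell)H,\varphi\rangle|\lesssim\ell^{3/2}\|\varphi\|_{H^1}$. Now apply (2.2).

For $j>D$, we have $\lambda_j-|\xi|^2\gtrsim\lambda_j\gtrsim K^2$. For $2m\ge\alpha$, the norm in the second claim is thus bounded by a multiple of
$$K^{\alpha-2m}\|(\Delta+|\xi|^2)^m(\chi e^{i\xi\cdot x})\|_2=K^{\alpha-2m}\|(\Delta+2i\xi\cdot\nabla)^m\chi\|_2\lesssim K^{\alpha-m/4}.\qquad∎$$

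### Proofs of the Theorems

For a scalar functional, write $v_N=N\Sigma_N=\|\bar\psi\|_N^2=\langle\psi,\bar\psi\rangle$.

*Proof of Theorem 3.1.* Lemma 5.6 gives Hypotheses 1 and 2.

For Hypothesis 3(a), apply Lemma 5.8 with $D=\infty$ and $\psi=(-\Delta)^\alpha\theta_0$. We have $\sqrt N\delta^2\asymp\delta^{1-d/(2\alpha)}\le\delta^{3/(2\alpha)}$. So the quantity in (a) is bounded by a multiple of $\delta^{3/(2\alpha)-(3/2+\eta)/(\alpha+1)}$, which tends to zero for small $\eta$.

By Remark 1, part (b) needs checking only for $d=1$ and $\alpha=2$. Here $\delta=K^{-4}$ and $\sqrt N\asymp K^5$. Let $\gamma\in B_N$ and $y=\mathbb I\gamma$. The function $e^{\theta_0}y'+\gamma b$ is a constant, of size $O(\|\gamma\|_2)=O(K^2)$. Also
$$\|y'\|_\infty\lesssim\|y\|_2^{1/2}\|y\|_{H^3}^{1/2}\lesssim K^2.$$
Thus $\mathsf k^2\lesssim\min\{K^5,K^4/b^2\}$. Since $b'=f\ge c>0$, integration gives $\|\mathsf k\|_2^2\lesssim K^{9/2}$. This proves (b).

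The upper bound on the diameter follows from Theorem 2.2, (5.12) and Lemma 5.8.

For the lower bound, take $0\notin\bar{\mathcal X}$, $\theta_0=0$, $f=d$ and $g=|x|^2/2$. Then $b=x$, and $H=|x|^{-d}$ satisfies $\mathbb IH=0$. Let $\psi\in C_c^\infty(\mathcal X)$ be nonnegative and nonzero. Put $y=\sigma_\ell H$, where $\ell=\underline K^{\eta-1}$ and $0<\eta<1$.

By Lemma 5.9, $\|y\|_N\lesssim\ell^{3/2}+\delta\ell^{1/2-\alpha}\lesssim\ell^{3/2}$. Moreover, $\|y-P_Dy\|_2\le\lambda_D^{-m/2}\|y\|_{h^m}\lesssim\underline K^{-\eta m}$ for every $m$. Hence $\|P_Dy\|_N\lesssim\ell^{3/2}$, while $\langle\psi,P_Dy\rangle\to\langle\psi,H\rangle>0$. By (5.12), $v_N\gtrsim\ell^{-3}$. Since $\eta$ is arbitrary, the claim follows. ∎

*Proof of Theorem 3.2, part 1.* Pass to a subsequence along which $\lambda_D\ge9c_1^2K^2$, for some $c_1>0$.

Since $\nabla\cdot b>0$, there is an interior point where $b\ne0$. As $d\ge2$, flow-box coordinates there provide a smooth $\varphi$ with $b\cdot\nabla\varphi=0$ and $0<|\nabla\varphi|\le1$. Take a nonzero smooth cutoff $\chi$ supported in this neighbourhood, and put $y_N=\chi\cos(c_1K\varphi)$. Then
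$$\|y_N\|_2\asymp1,\qquad\|y_N\|_{h^\alpha}\lesssim K^\alpha,\qquad\nabla\cdot(y_Nb)=\nabla\cdot(\chi b)\cos(c_1K\varphi).$$
Pair the last expression with an $H^2$ function and integrate by parts twice. This shows that $\|\mathbb Iy_N\|_2\lesssim K^{-2}$, so $\|y_N\|_N\lesssim K^{-2}$.

By non-stationary phase, $|\hat y_N(\xi)|\le C_m|\xi|^{-m}$ for $|\xi|\ge2c_1K$. Multiply the Fourier inversion formula by a cutoff equal to one on $\operatorname{supp}\chi$. Lemma 5.9 then gives $\|y_N-P_Dy_N\|_{h^\alpha}=O(K^{-\infty})$.

Define seminorms on $L^2$ by
$$\mathsf a_N(\psi)=K^{-2}\|\bar\psi\|_N,\qquad\mathsf b_N(\psi)=K^{-2}\delta\|\bar\psi\|_{h^\alpha}.$$
Then $1-T_N=(\mathsf b_N/\mathsf a_N)^2$. By (5.4), $\mathsf a_N(\psi)\lesssim\|\psi\|_2$. Testing (5.12) with $P_Dy_N$ shows that $\mathsf a_N(y_N)\asymp1$. From $v_N\le\|\psi\|_2\|\bar\psi\|_2$ and (5.2),
$$\mathsf a_N(\psi)^2\lesssim\|\psi\|_2\,\mathsf b_N(\psi)^{2/(\alpha+2)}\mathsf a_N(\psi)^{\alpha/(\alpha+2)}.$$
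Hence $\mathsf b_N(y_N)\ge2c\,\mathsf a_N(y_N)$ for some $c>0$.

Since $\alpha\ge3$, Lemma 5.8 gives $\mathsf a_N(\psi)\to0$ for smooth $\psi$. By density, this holds for every $\psi\in L^2$. The open set
$$O_n=\bigcup_{N\ge n}\{\mathsf b_N>c\,\mathsf a_N\}$$
therefore contains $\psi+ty_N$ for large $N$, for any fixed $\psi$ and $t>0$. So $O_n$ is dense. By Baire's theorem, $\bigcap_nO_n$ is a dense $G_\delta$, and $\liminf T_N\le1-c^2$ on it. Apply Theorem 2.2. ∎

*Proof of Theorem 3.2, part 2.* Suppose that $T_N\to1$. Test (5.12) at sample size $N$ with the representer for sample size $2N$. This gives $v_{2N}\le(1+C(1-T_{2N}))v_N$, so $v_{2^n}=e^{o(n)}$.

For $N=2^n$, put $\phi_n=L^{-1}\mathbb I\bar\psi$. By (5.13) and the definition of $\bar\psi$,
$$\|\phi_n\|_{H^2}\lesssim\sqrt{v_N},\qquad\|\psi-b\cdot\nabla\phi_n\|_{h^{-\alpha}}\le\delta\sqrt{v_N}.$$
Interpolating between $h^{-\alpha}$ and $h^{1/4}$ shows that $b\cdot\nabla\phi_n\to\psi$ in $L^2$, exponentially fast in $n$.

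For $\phi\in H^1_0$, the identity $\langle f,\phi^2\rangle=-2\langle\phi,b\cdot\nabla\phi\rangle$ gives $\|\phi\|_2\lesssim\|b\cdot\nabla\phi\|_2$. So $\|\phi_{n+1}-\phi_n\|_2$ decays exponentially. As $d\le3$, interpolation with $H^2$ shows that $\phi_n$ converges uniformly to a continuous $\phi$ vanishing on $\partial\mathcal X$.

Let $\varphi_t$ be the flow of $b$. Passing to the limit locally in $L^2$, and then using continuity, we get
$$\phi(\varphi_tx)-\phi(x)=\int_0^t\psi(\varphi_sx)\,ds$$
for every $x\in\mathcal X$ and small $|t|$. Since $\psi>0$, the function $\phi$ has no interior maximum or minimum. This is impossible for a continuous function that vanishes on the boundary. ∎

*Proof of Theorem 3.3.* We use Lebesgue measure in all inner products, which does not change $T_N$. Here $b=x$ and $L=\Delta$.

*Step 1: the singularity.* The function $\phi(r\omega)=-\int_r^1\psi(t\omega)\,dt/t$ vanishes near $\partial\mathcal X$ and solves $x\cdot\nabla\phi=\psi$. As in [12], we separate its singular part. Up to the smooth function $\int_0^1(\psi(tx)-\psi(0))\,dt/t$, it equals
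$$\phi_0(r\omega)=\psi(0)\log r-\int_0^1(\psi(t\omega)-\psi(0))\,\frac{dt}t.$$

By assumption, $\phi_0$ is discontinuous at $0$. So $\Delta\phi_0$ is a nonzero distribution, homogeneous of degree $-2$ and smooth away from $0$. Its Fourier transform is $|\xi|^{2-d}c(\xi)$, where $c\not\equiv0$ is homogeneous of degree $0$ and smooth away from $0$. Put $C_\psi=(2\pi)^{-d}\int_{S^{d-1}}|c|^2>0$.

We will use the standard fact that the inverse Fourier transform of a smooth symbol is smooth away from $0$, and decays rapidly at infinity together with all its derivatives.

*Step 2: radial profiles.* Define
$$\mathcal F(\mathsf m)=\int_0^\infty r^{3-d}\mathsf m^2\,dr+\int_0^\kappa r^{1-d-2\alpha}\mathsf m'^2\,dr.$$
Change variables to $t=r^{4-d}/(4-d)$, and put $\mathsf q=r^{2\alpha+2d-4}$. The integrands of $I_1+I_2$ and $\mathcal F$ become $\dot{\mathsf g}^2+\mathsf q\mathsf g^2$ and $\mathsf m^2+\dot{\mathsf m}^2/\mathsf q$.

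Thus $\ddot{\mathsf g}_\kappa=\mathsf q\mathsf g_\kappa$ and $\mathcal E_\kappa=-\dot{\mathsf g}_\kappa(0)$. If $\kappa=\infty$, this solution and its derivative decay exponentially. The function $\mathsf m_\kappa=\dot{\mathsf g}_\kappa/\dot{\mathsf g}_\kappa(0)$ satisfies $\mathsf m_\kappa(0)=1$ and $\mathcal F(\mathsf m_\kappa)=1/\mathcal E_\kappa$.

By cutting off and smoothing, choose $\mathsf g\in C_c^\infty([0,\kappa))$ and $\mathsf m\in C_c^\infty([0,\infty))$, both equal to $1$ near $0$. We can make $I_1(\mathsf g)$, $I_2(\mathsf g)$ and $\mathcal F(\mathsf m)$ arbitrarily close to their values at $\mathsf g_\kappa$ and $\mathsf m_\kappa$. For $\mathsf m$, this uses that $\mathsf m_\kappa-1=O(t\mathsf q)$ near $0$, and that $\mathcal F$ has no derivative term beyond $\kappa$.

*Step 3: upper bound.* Define $\Phi$ by $\hat\Phi=(\mathsf m(|\xi|)-1)|\xi|^{-d}c$. Let $\chi\in C_c^\infty(\mathcal X)$ equal $1$ near $0$, and put $\varphi=\phi-\chi\Phi(K\cdot)$.

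The Fourier transform of $\Delta(\phi_0-\Phi(K\cdot))$ is $\mathsf m(|\xi|/K)|\xi|^{2-d}c$. So $\varphi$ is smooth, it vanishes on $\partial\mathcal X$, and
$$\|\Delta\varphi\|_2^2\le(1+o(1))\,C_\psi K^{4-d}\int_0^\infty r^{3-d}\mathsf m^2\,dr.$$
Furthermore, $\psi-x\cdot\nabla\varphi=\chi F(K\cdot)+O(K^{-\infty})$, where $F=x\cdot\nabla\Phi$. Its transform $\hat F=-|\xi|^{1-d}\mathsf m'c$ lies in $C_c^\infty(\mathbb R^d\setminus\{0\})$.

For every integer $n$, positive or negative, the Dirichlet Laplacian satisfies
$$(-\Delta/K^2)^n\big(\chi F(K\cdot)\big)=\chi\,((-\Delta)^nF)(K\cdot)+O(K^{-\infty})\quad\text{in }L^2,$$
because each $(-\Delta)^nF$ is a Schwartz function. By the method of moments, the rescaled spectral measure of $\chi F(K\cdot)$, weighted by the power $-\alpha$, converges to its Euclidean counterpart. That limit has compact support and no atoms. Hence
$$\delta^{-2}\|P_D(\chi F(K\cdot))\|_{h^{-\alpha}}^2=K^{4-d}\Big(C_\psi\int_0^\kappa r^{1-d-2\alpha}\mathsf m'^2\,dr+o(1)\Big).$$

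By (5.13), $\langle\psi,\gamma\rangle=\langle\Delta\varphi,\mathbb I\gamma\rangle+\langle\psi-x\cdot\nabla\varphi,\gamma\rangle$. Cauchy–Schwarz and Step 2 now give
$$\limsup K^{d-4}v_N\le C_\psi/\mathcal E_\kappa. \tag{5.14}$$

*Step 4: lower bound.* Define $H$ and $W$ by $\hat H=\mathsf g(|\xi|)c$ and $\hat W=-|\xi|^{-1}\mathsf g'(|\xi|)c$. Then $W$ is a Schwartz function and $-\Delta W=\nabla\cdot(xH)$. With $H_K=K^dH(K\cdot)$ and $W_K=K^{d-2}W(K\cdot)$, we get $\mathbb IH_K=W_K+O(K^{-\infty})$.

At infinity, $H$ differs from a function homogeneous of degree $-d$ by a rapidly decaying one. So $H_K$ is bounded in every $C^m$ near $\partial\mathcal X$.

Put $y=P_D(\sigma_\ell H_K)$ with $\ell=K^{-3/4}$. By Lemma 5.9, the projection changes $\sigma_\ell H_K$ by $O(K^{-\infty})$ in $h^\alpha$. The cutoff changes $\mathbb IH_K$ by $O(K^{-9/8})$, and it changes the derivatives of $H_K$ of order $\alpha$ by $O(K^{3\alpha/4})$. These errors are negligible, so Plancherel's theorem gives
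$$\|\mathbb Iy\|_2^2\sim C_\psi K^{d-4}I_1(\mathsf g),\qquad\delta^2\|y\|_{h^\alpha}^2\sim C_\psi K^{d-4}I_2(\mathsf g). \tag{5.15}$$

Since $\phi-\phi_0$ is smooth at $0$ and $\Delta W$ has integral zero,
$$\langle\psi,y\rangle=\langle\phi,\Delta W_K\rangle+o(1)\to\langle\Delta\phi_0,W\rangle=-C_\psi\int_0^\infty\mathsf g'\,dr=C_\psi.$$
By (5.12), (5.15) and Step 2, the bound (5.14) is attained: $v_N\sim C_\psi K^{4-d}/\mathcal E_\kappa$.

*Step 5: the variance ratio.* The cosine of the angle between $y$ and $\bar\psi$ in $\langle\cdot,\cdot\rangle_N$ is
$$\frac{\langle\psi,y\rangle}{\|y\|_N\sqrt{v_N}}\to\Big(\frac{\mathcal E_\kappa}{I_1(\mathsf g)+I_2(\mathsf g)}\Big)^{1/2},$$
which is arbitrarily close to one. Since $\|\mathbb I\,\cdot\|_2\le\|\cdot\|_N$, (5.15) implies
$$T_N=\|\mathbb I\bar\psi\|_2^2/\|\bar\psi\|_N^2\to\tau_\kappa.$$
Theorem 2.2 gives the coverage.

For $\kappa=\infty$, replacing $\mathsf g_\infty(r)$ by $\mathsf g_\infty(sr)$ multiplies $I_1$ by $s^{4-d}$ and $I_2$ by $s^{-2\alpha-d}$. Minimality at $s=1$ gives $(4-d)I_1=(2\alpha+d)I_2$. Therefore $\tau_\infty=(2\alpha+d)/(2\alpha+4)$. ∎

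## Proofs for Section 3.3

*Proof of Theorem 3.4.* Let $S_\theta=-\frac12\Delta+e^\theta$ with Dirichlet conditions. Then
$$\mathbb I_\theta\gamma=-S_\theta^{-1}(e^\theta u_\theta\gamma),\qquad V\gamma=-S_\theta^{-1}\big[\gamma(e^\theta u_\theta-e^{\theta'}u_{\theta'})+(e^\theta-e^{\theta'})\mathbb I_{\theta'}\gamma\big].$$
The maximum principle gives the global bound in Hypothesis 1, and also $\inf u_{\theta_0}>0$. The operator $S_\theta^{-1}$ has all the mapping properties of $L_\theta^{-1}\nabla\cdot$ used in Lemma 5.6. So (2.2) and (2.3) follow in the same way.

Hypothesis 2 follows by pairing
$$S_{\theta_0+\gamma}(u_{\theta_0+\gamma}-u_{\theta_0})=-(e^\gamma-1)e^{\theta_0}u_{\theta_0}$$
with $\gamma$ and moving the operator onto $\gamma$.

For $\psi\in h^2$, we have $\langle\psi,\gamma\rangle=\langle w,\mathbb I\gamma\rangle$ with $w=-S_{\theta_0}\big(\psi/(e^{\theta_0}u_{\theta_0})\big)\in L^2$. Taking $\psi=(-\Delta)^\alpha\theta_0$ proves Hypothesis 3(a), because $\sqrt N\delta^2\to0$. Part (b) holds by Remark 1. Corollary 2.3 gives the BvM. ∎

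## General Results

**Theorem G.1** (Posterior contraction; [17, Section 1.3, in particular Theorem 1.3.2 and Lemma 1.3.3]). *Let $\epsilon_N\to0$ with $N\epsilon_N^2\to\infty$, and let $\mathcal G_{\theta_0}$ be bounded. Suppose that priors $\pi_N$ satisfy, for constants $A$ and $C$,*
$$\pi_N\big(\|\mathcal G_\theta-\mathcal G_{\theta_0}\|_2\le\epsilon_N,\ \|\mathcal G_\theta\|_\infty\le C\big)\ge e^{-AN\epsilon_N^2}.$$
*Suppose that $\mathcal G$ is uniformly bounded on sets $S_N$ with $\pi_N(S_N^c)\le e^{-BN\epsilon_N^2}$, where $B$ is large enough in terms of $A$. Suppose also that $\mathcal G(S_N)$ is covered by at most $e^{N\epsilon_N^2}$ balls of $L^2$-radius $C'\epsilon_N$.*

*Then, for some $M'$ and with probability tending to one,*
$$\int e^{\ell_N-\ell_N(\theta_0)}d\pi_N\ge e^{-(A+2)N\epsilon_N^2},$$
*and the set $\{\theta\in S_N:\|\mathcal G_\theta-\mathcal G_{\theta_0}\|_2\le M'\epsilon_N\}$ has posterior mass at least $1-e^{-N\epsilon_N^2}$.*

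**Theorem G.2** ([1, Theorem 4]). *Let $\xi_i$ be i.i.d., and let $\mathcal F$ be a countable class of centred functions with variances at most $\sigma^2$. Suppose its envelope has $\psi_1$-Orlicz norm at most $B$. Put $S=\sup_{\varphi\in\mathcal F}|N^{-1}\sum_{i\le N}\varphi(\xi_i)|$. For $N\ge2$ and $t>0$, with probability at least $1-4e^{-t}$,*
$$S\le C\big(\mathbb ES+\sigma\sqrt{t/N}+Bt\log N/N\big),$$
*where $C$ is universal.*

**Theorem G.3** (Gross [8]; Talagrand [22]). *If $\nu$ is the standard Gaussian measure on a Euclidean space and $\mu\ll\nu$, then*
$$W_2^2(\mu,\nu)\le2\,\mathrm{KL}(\mu\|\nu)\le\int\Big|\nabla\log\frac{d\mu}{d\nu}\Big|^2d\mu.$$

**Theorem G.4** (Kozlovski [11], building on Yomdin's theory; see also [15]). *Let $F$ be a $C^\infty$ map of a closed Riemannian manifold to itself, and let $(DF^n)^\wedge$ be the map induced on the full exterior algebra. Then*
$$h_{\rm top}(F)=\lim_{n\to\infty}\frac1n\log\int\|(DF^n)^\wedge\|\,dx.$$
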